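\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\dist}{dist}

\allowdisplaybreaks[3]

\begin{document}

\title{Multiple Lattice Packings and Coverings\\ by Arbitrary Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of points of a random lattice in a convex body, uniformly over all translations of the body. For an arbitrary convex body of volume $V$ in dimension $d\geqslant4$, we prove that the largest deviation of this number from $V$ has mean $O(V^{(d-1)/(2d-1)})$. In dimension three the same holds with a logarithmic factor. Nothing is assumed about smoothness or curvature.

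It follows that the optimal $k$-fold lattice packing and covering densities of every convex body are $k+O(\sqrt k)$, and that every convex body has an $\eta$-smooth lattice covering of density $O(\eta^{-2})$, with constants depending only on the dimension. Lower bounds show that the exponents $1/2$ and $2$ are the best ones valid in all dimensions.

The main tool is a maximal inequality for lattice sums of band-limited functions. We derive it from a large value estimate which rests on the Kakeya maximal theorem over finite fields.
\end{abstract}

\section{Introduction}

\subsection{Multiple lattice packings and coverings}

Let $K\subset\R^d$ be a convex body, that is, a compact convex set with interior points, and let $L\subset\R^d$ be a lattice. The translates $K+v$, where $v\in L$, form a \emph{$k$-fold packing} if no point is interior to more than $k$ of them, and a \emph{$k$-fold covering} if every point belongs to at least $k$ of them. The density of the arrangement is $|K|/\det L$. We write $\delta_k(K)$ for the supremum of the densities of $k$-fold lattice packings by $K$, and $\vartheta_k(K)$ for the infimum of the densities of $k$-fold lattice coverings by $K$. Clearly
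\[\delta_k(K)\leqslant k\leqslant\vartheta_k(K),\]
and it is an old problem to decide how close to $k$ these densities are when $k$ is large.

Cohn \cite{Cohn} and Groemer \cite{Groemer} showed that both densities are asymptotic to $k$. Counting the cells of a lattice which meet the boundary of $K$ gives the error term $O(k^{1-1/d})$. For convex discs, Bolle \cite{Bolle1989} obtained $O(k^{2/5})$. In the opposite direction, Bolle \cite{Bolle1979} showed that for balls the deviation from $k$ is $\gg k^{(d-1)/(2d)}$ when $d\not\equiv1\pmod4$, and he gave a weaker bound in the remaining dimensions.

This is a lattice point problem. The number of translates containing $x$ is
\[N(x)=\#\bigl(K\cap(L+x)\bigr),\]
and one looks for lattices with small discrepancy
\[D(K,L)=\sup_{x\in\R^d}\left|N(x)-\frac{|K|}{\det L}\right|.\]
The lattice is at our disposal, but all translations have to be controlled at once. If $\partial K$ is smooth and positively curved, Hlawka's theorem \cite{Hlawka} gives the error term $O(k^{(d-1)/(d+1)})$. The same exponent comes out for an arbitrary convex body if the Fourier series of $N$ is estimated by absolute values and the lattice is chosen at random. This exponent tends to $1$ as the dimension grows, whereas the exponent in Bolle's lower bound stays below $1/2$.

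\subsection{Smooth lattice coverings}

Ordentlich, Regev and Weiss \cite{ORW2023} call a lattice covering \emph{$\eta$-smooth} if $D(K,L)$ is less than $\eta$ times its density. They proved that, for $d>25$, every convex body has such a covering of density $O(d^3\eta^{-13/2})$. Lund \cite{Lund} has recently lowered this to $O(d^2\eta^{-4})$ for large $d$. The emphasis in these papers is on the dependence on $d$. In a fixed dimension their bounds correspond to the error terms $O(k^{11/13})$ and $O(k^{3/4})$ in the problem above.

Much better dependence on $\eta$ is known if the translations need not form a lattice. By \cite{ORW2023}, the density can then be taken to be $O(\eta^{-2}\log(2/\eta))$ in a fixed dimension. That construction uses many independent random points. A lattice has only $d^2$ parameters, and it is not clear in advance that lattices can do equally well.

\subsection{What is proved here}

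We show that they can. In every fixed dimension, and for every convex body, a typical lattice exhibits more than square root cancellation simultaneously for all translates. We also construct, in every dimension, convex bodies for which the deviation is at least $k^{(d-1)/(2d)}$ up to logarithms. Let $\alpha_d$ be the infimum of the exponents $\alpha$ such that $\vartheta_k(K)-\delta_k(K)\ll k^\alpha$ uniformly for all convex bodies in $\R^d$. Our results give
\[\frac12-\frac1{2d}\leqslant\alpha_d\leqslant\frac12-\frac1{4d-2}\qquad(d\geqslant3).\]
Thus $\alpha_d\to1/2$, and $1/2$ is the least exponent admissible in all dimensions. The exact value of $\alpha_d$ for a given $d$ is not determined here. Our constants depend on $d$, so the results do not compete with \cite{ORW2023,Lund} when $\eta$ is fixed and $d$ grows.

Two ideas in the proof come from earlier work. The use of Hecke neighbours of a random lattice to bring in the finite field Kakeya theorem is due to Ordentlich, Regev and Weiss \cite{ORW2022,ORW2023}. The observation that an imbalance on a flat is inherited by most of its subflats, which then form a Kakeya configuration, is due to Dhar and Dvir \cite{DharDvir}. We apply these ideas to each dyadic range of frequencies separately, with its own prime $p$, and we use sublattices of index $p$ only. A frequency range sees only the boundary of $K$, which accounts for the gain over the square root. The price is that $K$ no longer embeds in the relevant torus, so that the usual pairwise independence is lost. Lemma \ref{variance-lemma} replaces it. That lemma bounds a variance attached to $f$ in terms of the lattice sums of $f^2$, and we close the argument by iterating $f\mapsto f^2$.

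\subsection{Notation}

Unless stated otherwise, $d\geqslant3$. The constants implied by $\ll$, $\gg$, $\asymp$ and $O$ depend only on $d$, unless a subscript indicates more. For $t\geqslant1$ we put
\[\LL(t)=\begin{cases}1+\log t&\text{if $d=3$,}\\ 1&\text{if $d\geqslant4$,}\end{cases}
\qquad P(t)=t^{d/(d-1)}\,\LL(t),\qquad\kappa=\frac{d-1}{2d-1}.\]

We write $e(t)=e^{2\pi it}$ and $\widehat f(\xi)=\int f(x)\,e(-x\cdot\xi)\,\mathrm dx$. The volume of a set $K$ is $|K|$. The dual of a lattice $L$ is $L^*$, and $L_\pr$ is the set of primitive vectors of $L$.

A \emph{random lattice} in $\R^n$ is a lattice of determinant one distributed according to the $\mathrm{SL}(n,\R)$-invariant probability measure. Its dual is again a random lattice. Expectation and probability are denoted by $\E$ and $\Prob$.

For $\lambda>0$, the class $\mathcal B(\lambda)$ consists of the continuous functions $f\colon\R^d\to\R$ such that $f(x)\ll_f(1+|x|)^{-d-1}$ and $\widehat f(\xi)=0$ for $|\xi|>\lambda$. If $f\in\mathcal B(\lambda)$, then $f^2\in\mathcal B(2\lambda)$.

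\section{The results}

Our main result is the following discrepancy estimate.

\begin{theorem}\label{discrepancy}
Let $K\subset\R^d$ be a convex body of volume $V\geqslant1$, and let $L$ be a random lattice. Then
\[\E\,\sup_{x\in\R^d}\bigl|\#\bigl(K\cap(L+x)\bigr)-V\bigr|\ll\bigl(V\,\LL(V)\bigr)^\kappa.\]
\end{theorem}

The implied constant does not depend on $K$. For $d=3,4,5$ the exponent $\kappa$ is $2/5$, $3/7$, $4/9$, while $(d-1)/(d+1)$ is $1/2$, $3/5$, $2/3$.

\begin{corollary}\label{multiple}
For every convex body $K\subset\R^d$ and every integer $k\geqslant1$,
\[k-\delta_k(K)\ll\bigl(k\,\LL(k)\bigr)^\kappa\quad\text{and}\quad
\vartheta_k(K)-k\ll\bigl(k\,\LL(k)\bigr)^\kappa.\]
\end{corollary}

\begin{corollary}\label{smooth}
For $0<\eta<1$, every convex body in $\R^d$ has an $\eta$-smooth lattice covering of density
\[\ll\eta^{-2+1/d}\,\LL(1/\eta)^{2/3}.\]
If $d\not\equiv1\pmod4$, then every $\eta$-smooth lattice covering by balls has density $\gg\eta^{-2+2/(d+1)}$. Hence $2$ is the least exponent of $1/\eta$ admissible in all dimensions.
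\end{corollary}

\noindent The lower bound here is essentially Bolle's, and we include its short proof for completeness.

Theorem \ref{discrepancy} will follow from a maximal inequality in which convexity plays no part.

\begin{theorem}\label{maximal}
Let $\lambda\geqslant1$, let $f\in\mathcal B(\lambda)$, and let $L$ be a random lattice. Then
\[\E\,\sup_{x\in\R^d}\left|\sum_{v\in L}f(x+v)-\int_{\R^d}f\right|
\ll P(\lambda)^{1/2}\,\|f\|_2+P(\lambda)\,\|f\|_\infty.\]
\end{theorem}

\noindent Taking absolute values in the Fourier series gives the bound $\lambda^{d/2}\|f\|_2$. The theorem replaces the exponent $d/2$ by $d/(2d-2)$.

Our last result is a lower bound which also covers the dimensions $d\equiv1\pmod4$.

\begin{theorem}\label{lower}
Let $d\geqslant2$, and let $k$ be a sufficiently large integer. Then there is a convex body $K\subset\R^d$ such that
\[\min\bigl\{k-\delta_k(K),\,\vartheta_k(K)-k\bigr\}\gg k^{(d-1)/(2d)}\,(\log k)^{-d-1}.\]
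\end{theorem}

\section{Lemmas and known theorems}

\subsection{Mean values over lattices}

Let $\Lambda$ be a random lattice in $\R^n$, where $n\geqslant2$. Siegel's mean value theorem \cite{Siegel} states that, for integrable $F$,
\[\E\sum_{m\in\Lambda\setminus\{0\}}F(m)=\int_{\R^n}F
\quad\text{and}\quad
\E\sum_{m\in\Lambda_\pr}F(m)=\frac1{\zeta(n)}\int_{\R^n}F.\]
The next estimate follows from Rogers's second moment formula \cite{Rogers} when $n\geqslant3$, and from Theorem 1 of Kelmer and Yu \cite{KelmerYu} when $n=2$.

\begin{theorem}\label{rogers}
If $F\colon\R^n\to\mathbb C$ is bounded, measurable and compactly supported, then
\[\E\,\Biggl|\sum_{m\in\Lambda_\pr}F(m)-\frac1{\zeta(n)}\int_{\R^n}F\Biggr|^2\leqslant4\,\|F\|_2^2.\]
\end{theorem}

We shall need to condition a random lattice in $\R^d$ on one of its primitive vectors. Let $\Gamma$ be a random lattice in $\R^{d-1}$. Given $\Gamma$, let $\psi$ be uniformly distributed in the torus $\mathrm{Hom}(\Gamma,\R/\Z)$, and put
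\[\Lambda_{\Gamma,\psi}=\bigl\{(t,\gamma)\in\R\times\Gamma:t\equiv\psi(\gamma)\bmod1\bigr\}.\]
These are precisely the lattices of determinant one which have $e_1=(1,0,\ldots,0)$ as a primitive vector, and their distribution is invariant under the stabilizer of $e_1$ in $\mathrm{SL}(d,\R)$. For $\nu\neq0$ choose $A_\nu\in\mathrm{SL}(d,\R)$ with $A_\nu e_1=\nu$. Then, for measurable $\Phi\geqslant0$, we have the standard unfolding identity
\begin{equation}\label{unfolding}
\E\sum_{\nu\in\Lambda_\pr}\Phi(\nu,\Lambda)
=\frac1{\zeta(d)}\int_{\R^d}\E\,\Phi\bigl(\nu,A_\nu\Lambda_{\Gamma,\psi}\bigr)\,\mathrm d\nu.
\end{equation}
Indeed, both sides define invariant measures on the set of pairs $(\nu,\Lambda)$ with $\nu\in\Lambda_\pr$. The group $\mathrm{SL}(d,\R)$ acts transitively on this set, so the measures are proportional, and Siegel's theorem fixes the constant.

\begin{lemma}\label{conditioned}
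Let $H$ be a bounded, measurable and compactly supported function on $\R/\Z\times\R^{d-1}$ which vanishes outside a set of measure at most $Z$, where $Z\geqslant1$. Then
\[\E\,\Biggl|\sum_{\gamma\in\Gamma\setminus\{0\}}H\bigl(\psi(\gamma),\gamma\bigr)-\int H\Biggr|\ll\LL(Z)\,\|H\|_2.\]
\end{lemma}

\begin{proof}
Write $n=d-1$ and
\[X(H)=\sum_{\gamma\in\Gamma_\pr}H\bigl(\psi(\gamma),\gamma\bigr)-\frac1{\zeta(n)}\int H.\]
Fix $\Gamma$. Each $\psi(\gamma)$ in this sum is uniformly distributed, and $\psi(\gamma)$ and $\psi(\gamma')$ are independent unless $\gamma'=\pm\gamma$. Hence the conditional variance of $X(H)$ is at most $2\sum_{\gamma\in\Gamma_\pr}\int_0^1|H(t,\gamma)|^2\,\mathrm dt$, whose mean is at most $2\|H\|_2^2$. The conditional expectation of $X(H)$ is controlled by Theorem \ref{rogers} with $F(y)=\int_0^1H(t,y)\,\mathrm dt$. Thus $\E|X(H)|^2\leqslant6\|H\|_2^2$. Siegel's theorem also gives $\E|X(H)|\leqslant2\|H\|_1$.

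The difference in the lemma equals $\sum_{j\geqslant1}X(H_j)$, where $H_j(t,y)=H(jt,jy)$. We have $\|H_j\|_2=j^{-n/2}\|H\|_2$ and $\|H_j\|_1=j^{-n}\|H\|_1\leqslant j^{-n}Z^{1/2}\|H\|_2$. The lemma follows since
\[\sum_{j\geqslant1}\min\bigl\{j^{-n/2},\,j^{-n}Z^{1/2}\bigr\}\ll\LL(Z).\qedhere\]
\end{proof}

\subsection{Sublattices and covering radii}

The following symmetry of the Hecke correspondence is well known; compare Proposition 2.1 of \cite{ORW2022}.

\begin{lemma}\label{hecke}
Let $p$ be a prime, let $\Lambda$ be a random lattice in $\R^d$, and let $\Lambda'$ be chosen uniformly among the lattices containing $\Lambda$ with index $p$. Then $p^{1/d}\Lambda'$ is a random lattice. Given $\Lambda'$, the lattice $\Lambda$ is uniformly distributed among the sublattices of index $p$ of $\Lambda'$.
\end{lemma}

\begin{proof}
For every such pair, $\Lambda$ has a positively oriented basis $b_1,\ldots,b_d$ such that $b_1/p,b_2,\ldots,b_d$ is a basis of $\Lambda'$. So $\mathrm{SL}(d,\R)$ acts transitively on the pairs. Choosing $\Lambda$ first and choosing $\Lambda'$ first both give invariant probability measures on the set of pairs, and there is only one such measure.
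\end{proof}

We shall also use the transference theorem in the following form; see e.g.\ \cite{Banaszczyk}.

\begin{theorem}\label{transference}
If the Euclidean covering radius of a lattice $G\subset\R^d$ exceeds $r$, then $G^*$ contains a non-zero vector of length $\ll1/r$.
\end{theorem}

\subsection{Lines over finite fields}

Building on Dvir's polynomial method \cite{Dvir}, Ellenberg, Oberlin and Tao \cite{EOT} proved that every $F\colon\F_p^d\to\R$ satisfies
\[\sum_{\omega}\Biggl(\max_{\ell\parallel\omega}\sum_{x\in\ell}|F(x)|\Biggr)^{\!d}\ll p^{d-1}\sum_{x\in\F_p^d}|F(x)|^d.\]
Here $\omega$ runs over the $(p^d-1)/(p-1)$ directions, and $\ell$ over the affine lines with direction $\omega$. Taking an indicator function for $F$ gives the case we need.

\begin{theorem}\label{kakeya}
Let $A\subset\F_p^d$. The proportion of directions in which some line contains at least $p/2$ points of $A$ is $\ll p^{-d}\,\#A$.
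\end{theorem}

\subsection{Lattice sums of band-limited functions}

For $f\in\mathcal B(\lambda)$ and a lattice $\Lambda$ of any determinant, put
\[T_\Lambda f(x)=\sum_{m\in\Lambda\setminus\{0\}}\widehat f(m)\,e(m\cdot x).\]
This is a trigonometric polynomial, and Bernstein's inequality gives
\begin{equation}\label{bernstein}
|T_\Lambda f(x)-T_\Lambda f(y)|\leqslant2\pi\lambda\,|x-y|\,\|T_\Lambda f\|_\infty.
\end{equation}
If $\det L=1$, then Poisson summation gives
\[\sum_{v\in L}f(x+v)-\int_{\R^d}f=T_{L^*}f(x).\]
The left-hand side in Theorem \ref{maximal} is therefore
\[M(f)=\E\,\|T_\Lambda f\|_\infty,\]
where $\Lambda$ is a random lattice. By Siegel's theorem we have, for every $\lambda>0$,
\begin{equation}\label{trivial}
M(f)\leqslant\|\widehat f\,\|_1\ll\lambda^{d/2}\,\|f\|_2.
\end{equation}

\section{Proof of Theorem \ref{discrepancy} and its corollaries}

In this section we take Theorem \ref{maximal} for granted.

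\paragraph{Proof of Theorem \ref{discrepancy}.}
Put $R=V^{1/d}$. The mean of $D(K,L)$ is unchanged when a volume and orientation preserving affine map is applied to $K$. By John's ellipsoid theorem we may thus assume that $K$ lies in a ball of radius $O(R)$. The inner and outer parallel bodies of $K$ are convex, and surface area is monotone on convex sets. Hence
\[\bigl|\{x:\dist(x,\partial K)\leqslant t\}\bigr|\ll t\,(R+t)^{d-1}\qquad(t>0).\]
For $\lambda\geqslant1/(2R)$, the function $w_\lambda(x)=(1+\lambda\dist(x,\partial K))^{-d-1}$ therefore satisfies
\begin{equation}\label{shell}
\int_{\R^d}w_\lambda\ll\sum_{i\geqslant0}2^{-i(d+1)}\,\frac{2^i}\lambda\left(R+\frac{2^i}\lambda\right)^{\!d-1}\ll\frac{R^{d-1}}\lambda.
\end{equation}

Fix a non-negative Schwartz function $\varphi\in\mathcal B(1)$ with $\int\varphi=1$ and $\varphi(0)>0$. Put $\varphi_\lambda(x)=\lambda^d\varphi(\lambda x)$ and $g_\lambda=1_K*\varphi_\lambda$. Then $g_\lambda\in\mathcal B(\lambda)$, $\int g_\lambda=V$, and
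\begin{equation}\label{smoothing}
|1_K(x)-g_\lambda(x)|\leqslant\int_{|y|\geqslant\dist(x,\partial K)}\varphi_\lambda(y)\,\mathrm dy\ll w_\lambda(x).
\end{equation}
Choose a power of two $Q\geqslant1$ with $Q\asymp(R^{d-1}/\LL(V))^\kappa$. Then
\[P(Q)\ll\frac{R^{d-1}}Q\asymp\bigl(V\,\LL(V)\bigr)^\kappa,\]
and our aim is to show that $\E\,D(K,L)\ll R^{d-1}/Q$.

We first treat the smoothing error. Let $h=w_Q*\varphi_Q$. This function belongs to $\mathcal B(Q)$ and satisfies $0\leqslant h\leqslant1$ and $\int h\ll R^{d-1}/Q$. As $w_Q(x-y)\gg w_Q(x)$ for $|y|\leqslant1/Q$, we have $w_Q\ll h$. Summing \eqref{smoothing} over a coset of $L$ gives
\[D(K,L)\ll\|T_{L^*}g_Q\|_\infty+\|T_{L^*}h\|_\infty+\int_{\R^d}h.\]
By Theorem \ref{maximal},
\[M(h)\ll P(Q)^{1/2}\bigl(R^{d-1}/Q\bigr)^{1/2}+P(Q)\ll R^{d-1}/Q.\]

It remains to estimate $M(g_Q)$. Let $\lambda_0\in[1/(2R),1/R]$ be a power of two, and write
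\[g_Q=g_{\lambda_0}+\sum_{\lambda_0<\lambda\leqslant Q}f_\lambda,\qquad f_\lambda=g_\lambda-g_{\lambda/2},\]
where $\lambda$ runs over powers of two. By \eqref{shell} and \eqref{smoothing} we have $\|f_\lambda\|_\infty\ll1$ and $\|f_\lambda\|_2^2\ll R^{d-1}/\lambda$. The bound \eqref{trivial} gives $M(g_{\lambda_0})\ll V\lambda_0^d\ll1$ and
\[\sum_{\lambda_0<\lambda\leqslant1}M(f_\lambda)\ll\sum_{\lambda\leqslant1}(R\lambda)^{(d-1)/2}\ll R^{(d-1)/2}\leqslant V^\kappa.\]
Both $P(\lambda)$ and $P(\lambda)/\lambda$ grow geometrically along the powers of two. So Theorem \ref{maximal} gives
\[\sum_{1<\lambda\leqslant Q}M(f_\lambda)
\ll\sum_{1<\lambda\leqslant Q}\Biggl(\left(\frac{P(\lambda)\,R^{d-1}}\lambda\right)^{\!1/2}+P(\lambda)\Biggr)
\ll\frac{R^{d-1}}Q,\]
which completes the proof.

\paragraph{Proof of Corollary \ref{multiple}.}
Put $\Delta(t)=C\,(t\LL(t))^\kappa$ with a large constant $C$. By Theorem \ref{discrepancy}, a dilate of $K$ of any volume $V\geqslant1$ has discrepancy at most $\Delta(V)$ with respect to some lattice of determinant one. Let $k$ be large. The choice $V=k-\Delta(k)$ gives $N(x)\leqslant k$ for all $x$. The choice $V=k+\Delta(2k)$, which is at most $2k$, gives $N(x)\geqslant k$ for all $x$. Since $\delta_k$ and $\vartheta_k$ are invariant under dilations, the claim follows. For bounded $k$ it is enough to note that $\delta_k\geqslant0$ and that $\vartheta_k$ is non-decreasing in $k$.

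\paragraph{Proof of Corollary \ref{smooth}.}
If $V$ is a large constant multiple of $\eta^{-2+1/d}\LL(1/\eta)^{2/3}$, then $\Delta(V)<\eta V$. This proves the upper bound.

For the lower bound, let $\det L=1$, and let $B$ be the ball of radius $R$ and volume $V$ centred at the origin. By Minkowski's theorem, after passing to a multiple if necessary, there is $m\in L^*$ with $1\leqslant|m|\ll1$. The numbers $\widehat{1_B}(m)$ and $\widehat{1_B}(2m)$ are Fourier coefficients of $N-V$, and for $|\xi|\geqslant1$ we have
\[\widehat{1_B}(\xi)=\frac{R^{(d-1)/2}}{\pi\,|\xi|^{(d+1)/2}}\left(\cos\Bigl(2\pi R|\xi|-\frac{\pi(d+1)}4\Bigr)+O(R^{-1})\right).\]
The functions $\cos(t-\phi)$ and $\cos(2t-\phi)$ have a common zero only if $\cos\phi=0$. For $\phi=\pi(d+1)/4$ this means $d\equiv1\pmod4$. Hence $D(B,L)\gg V^{(d-1)/(2d)}$ for large $V$. The same holds for bounded $V$, because $N$ is integer-valued and not constant, so that $D(B,L)\geqslant1/2$. Thus $D(B,L)<\eta V$ forces $V\gg\eta^{-2d/(d+1)}$.

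\section{Proof of Theorem \ref{maximal}}

Throughout this section $\lambda\geqslant1$, $f\in\mathcal B(\lambda)$ is not identically zero, and $\Lambda$ is a random lattice. We write
\[Y(f)=\|f\|_2^2+M(f^2),\]
which is finite by \eqref{trivial}. The theorem will be deduced from the following large value estimate.

\begin{proposition}\label{large-values}
For every prime $p\geqslant P(\lambda)$ and every $\tau>0$,
\[\Prob\bigl(\|T_\Lambda f\|_\infty\geqslant\tau\bigr)\ll\frac{p\,Y(f)}{\tau^2}+\frac{\lambda^d}{p^{d-1}}.\]
\end{proposition}

To prove it, we compare $T_\Lambda f$ with $T_{\Lambda'}f$ for the lattices $\Lambda'$ containing $\Lambda$ with index $p$. The difference is made up of the sums
\[Z_u(x)=\sum_{m\in u+\Lambda}\widehat f(m)\,e(m\cdot x),\qquad u\in p^{-1}\Lambda/\Lambda,\quad u\neq0.\]
Let $S(x)=\sum_{u\neq0}|Z_u(x)|^2$, where $u$ runs over all of these $p^d-1$ classes.

\begin{lemma}\label{variance-lemma}
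For every prime $p\geqslant P(\lambda)$ we have $\E\,\|S\|_\infty\ll p^d\,Y(f)$.
\end{lemma}

\paragraph{Proof of Theorem \ref{maximal}.}
Write $P=P(\lambda)$. For $s\geqslant1$, apply Proposition \ref{large-values} with $\tau=s\,(P\,Y(f))^{1/2}$ and with a prime $p\in[Ps^{2/d},2Ps^{2/d}]$. Since $\lambda^d\leqslant P^{d-1}$, we obtain
\[\Prob\bigl(\|T_\Lambda f\|_\infty\geqslant s\,(P\,Y(f))^{1/2}\bigr)\ll s^{-2+2/d}.\]
The right-hand side is integrable over $s\geqslant1$, because $d\geqslant3$. Therefore
\begin{equation}\label{recursion}
M(f)\ll P(\lambda)^{1/2}\bigl(\|f\|_2^2+M(f^2)\bigr)^{1/2}.
\end{equation}

By homogeneity we may assume that $\|f\|_\infty=1$. The functions $f_j=f^{2^j}$ belong to $\mathcal B(2^j\lambda)$ and satisfy $\|f_j\|_2\leqslant\|f\|_2$. Also, $P(2^j\lambda)\leqslant9^jP$. Put
\[W=P+\|f\|_2^2\quad\text{and}\quad b_j=1+\frac{M(f_j)}W.\]
Applying \eqref{recursion} to $f_j$ gives $b_j\leqslant C\,3^j\,b_{j+1}^{1/2}$, with $C\geqslant1$ depending only on $d$. Hence, for every $J\geqslant1$,
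\[b_1\leqslant b_{J+1}^{2^{-J}}\,\prod_{j=1}^J\bigl(C\,3^j\bigr)^{2^{1-j}}.\]
The product is bounded in terms of $d$. By \eqref{trivial} we have $b_j\ll_{f,\lambda}2^{jd/2}$, so the factor in front of the product tends to $1$ as $J\to\infty$. Thus $b_1\ll1$, that is, $M(f^2)\ll W$. A final application of \eqref{recursion} gives
\[M(f)\ll(PW)^{1/2}\leqslant P^{1/2}\,\|f\|_2+P,\]
as required.

\paragraph{Proof of Proposition \ref{large-values}.}
Let $(\Lambda,\Lambda')$ be the random pair of Lemma \ref{hecke}, and put
\[L=\Lambda^*,\qquad L'=(\Lambda')^*,\qquad G=p^{-1}L',\qquad r=\frac1{4\pi\lambda}.\]
Then $L'\subset L\subset G$, and $L/L'$ is a one-dimensional subspace of $G/L'\cong\F_p^d$. The set
\[\Omega=\bigl\{x\in\R^d:|T_{\Lambda'}f(x)|\geqslant\tau/4\bigr\}\]
depends only on $\Lambda'$ and is $L'$-periodic. Let $\rho$ be its density. By Chebyshev's inequality, Parseval's identity and Siegel's theorem for lattices of determinant $1/p$,
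\begin{equation}\label{density}
\E\,\rho\leqslant\frac{16}{\tau^2}\,\E\sum_{m\in\Lambda'\setminus\{0\}}|\widehat f(m)|^2=\frac{16\,p\,\|f\|_2^2}{\tau^2}.
\end{equation}

Call a point $x$ \emph{rich} if $x+v\in\Omega$ for at least $p/2$ of the classes $v\in L/L'$. Let $\mathcal R$ be the event that the rich points fill at least half of the volume of some ball of radius $r$. We shall show that a large value of $T_\Lambda f$ tends to produce $\mathcal R$, and that $\mathcal R$ is rare.

For the first claim, fix $\Lambda$. For $v\in L$ we have
\[T_{\Lambda'}f(x+v)-T_\Lambda f(x)=\sum_{\substack{u\in\Lambda'/\Lambda\\ u\neq0}}e(u\cdot v)\,Z_u(x).\]
The groups $\Lambda'/\Lambda$ and $L/L'$ are dual to each other, so that
\begin{equation}\label{coset-variance}
\frac1p\sum_{v\in L/L'}\bigl|T_{\Lambda'}f(x+v)-T_\Lambda f(x)\bigr|^2=\sum_{\substack{u\in\Lambda'/\Lambda\\ u\neq0}}|Z_u(x)|^2.
\end{equation}
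There are at least $p^{d-1}$ choices for $\Lambda'$, and each non-zero $u\in p^{-1}\Lambda/\Lambda$ lies in exactly one of the groups $\Lambda'/\Lambda$. Hence the average of \eqref{coset-variance} over $\Lambda'$ is at most $p^{1-d}S(x)$. If $|T_\Lambda f(x)|\geqslant\tau/2$ and $x$ is not rich, then the left-hand side of \eqref{coset-variance} is at least $\tau^2/32$.

Suppose now that
\begin{equation}\label{good-lattice}
\|T_\Lambda f\|_\infty\geqslant\tau\quad\text{and}\quad\|S\|_\infty\leqslant\frac{p^{d-1}\tau^2}{128}.
\end{equation}
By \eqref{bernstein} there is a ball $U$ of radius $r$, depending only on $\Lambda$, on which $|T_\Lambda f|\geqslant\tau/2$. By the preceding paragraph, each $x\in U$ fails to be rich for at most a quarter of the lattices $\Lambda'$. By Markov's inequality, the rich points then fill at least half of $U$ for at least half of the lattices $\Lambda'$. So \eqref{good-lattice} has probability at most $2\,\Prob(\mathcal R)$. Using Lemma \ref{variance-lemma} for the second condition in \eqref{good-lattice}, we conclude that
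\begin{equation}\label{reduction}
\Prob\bigl(\|T_\Lambda f\|_\infty\geqslant\tau\bigr)\ll\Prob(\mathcal R)+\frac{p\,Y(f)}{\tau^2}.
\end{equation}

We turn to $\Prob(\mathcal R)$. Let $\mathcal C$ be the event that $G$ has covering radius at most $r$. If $\mathcal C$ fails, then by Theorem \ref{transference} the lattice $G^*=p\Lambda'$ has a non-zero vector of length $\ll\lambda$. This lattice is a dilate of a random lattice and has determinant $p^{d-1}$. So Siegel's theorem gives
\begin{equation}\label{coarse}
1-\Prob(\mathcal C)\ll\frac{\lambda^d}{p^{d-1}}.
\end{equation}

Let $\sigma$ be the proportion, with respect to Haar measure, of those $y\in\R^d/G$ for which the coset $y+G$ contains a rich point. Suppose that both $\mathcal R$ and $\mathcal C$ occur, and let $U$ be a ball as in the definition of $\mathcal R$. The Voronoi cells of the points of $(y+G)\cap U$ lie in the concentric ball of radius $2r$, so there are at most $2^d|U|/\det G$ such points. Consequently
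\[\frac{|U|}2\leqslant\int_{\R^d/G}\#\bigl\{x\in(y+G)\cap U:\text{$x$ is rich}\bigr\}\,\mathrm dy\leqslant2^d\,|U|\,\sigma.\]
It follows that
\begin{equation}\label{sigma}
\Prob(\mathcal R\cap\mathcal C)\leqslant2^{d+1}\,\E\,\sigma.
\end{equation}

Finally, fix $\Lambda'$ and $y$, and identify $(y+G)/L'$ with $\F_p^d$. Let $A_y$ be the set of those of its points which lie in $\Omega$. By Lemma \ref{hecke}, the direction $L/L'$ is uniformly distributed. The coset $y+G$ contains a rich point exactly when some line in this direction contains at least $p/2$ points of $A_y$. By Theorem \ref{kakeya} this has probability $\ll p^{-d}\,\#A_y$. The mean of $p^{-d}\,\#A_y$ over $y\in\R^d/G$ is $\rho$. Therefore $\E\,\sigma\ll\E\,\rho$, and the proposition follows from \eqref{density}, \eqref{reduction}, \eqref{coarse} and \eqref{sigma}.

\paragraph{Proof of Lemma \ref{variance-lemma}.}
For $n\in\R^d$ put $F_n(\xi)=\widehat f(\xi+n)\,\overline{\widehat f(\xi)}$. This vanishes unless $|\xi|\leqslant\lambda$ and $|n|\leqslant2\lambda$. Since $f$ is real,
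\begin{equation}\label{Fn}
\int_{\R^d}F_n=\widehat{f^2}(n)\quad\text{and}\quad\int_{\R^d}\|F_n\|_2^2\,\mathrm dn=\|f\|_2^4.
\end{equation}
Opening the squares in $S$, we get
\[S(x)=\sum_{n\in\Lambda}e(n\cdot x)\sum_{m\in(p^{-1}\Lambda)\setminus\Lambda}F_n(m).\]

Consider first the terms in which $m$ and $n$ are linearly dependent, including those with $n=0$. As $m\notin\Lambda$, neither $m$ nor $m+n$ is zero. Hence $m=a\nu/p$ and $m+n=b\nu/p$ for some $\nu\in\Lambda_\pr$ and some non-zero integers $a$ and $b$. By Siegel's theorem and the Cauchy--Schwarz inequality, the sum of the absolute values of these terms has mean at most
\[\sum_{a,b\neq0}\int_{\R^d}\bigl|\widehat f(a\nu/p)\,\widehat f(b\nu/p)\bigr|\,\mathrm d\nu
\leqslant p^d\,\|f\|_2^2\sum_{a,b\neq0}|ab|^{-d/2}\ll p^d\,\|f\|_2^2.\]

For the other terms we define, for $q\in\{1,p\}$ and $n\in\Lambda\setminus\{0\}$,
\[E_q(n)=\sum_{m\in(q^{-1}\Lambda)\setminus\R n}F_n(m)-q^d\int_{\R^d}F_n.\]
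By \eqref{Fn}, the terms with $m$ and $n$ linearly independent add up to
\[(p^d-1)\,T_\Lambda(f^2)(x)+\sum_{n\in\Lambda\setminus\{0\}}\bigl(E_p(n)-E_1(n)\bigr)\,e(n\cdot x).\]
The supremum norm of the first part has mean at most $p^dM(f^2)$. So it is enough to prove that
\begin{equation}\label{goal}
\E\sum_{n\in\Lambda\setminus\{0\}}|E_q(n)|\ll p^d\,\|f\|_2^2\qquad(q\in\{1,p\}).
\end{equation}

Write $n=j\nu$ with $j\geqslant1$ and $\nu\in\Lambda_\pr$, and apply \eqref{unfolding} for each $j$. We are then considering a fixed vector $\nu$ with $0<|\nu|\leqslant2\lambda/j$ and the lattice $\Lambda=A_\nu\Lambda_{\Gamma,\psi}$. Put
\[H(t,y)=\sum_{a\in\Z}F_{j\nu}\bigl(q^{-1}A_\nu(t+a,y)\bigr),\qquad(t,y)\in\R/\Z\times\R^{d-1}.\]
Then $\int H=q^d\int F_{j\nu}$, and
\[E_q(j\nu)=\sum_{\gamma\in\Gamma\setminus\{0\}}H\bigl(\psi(\gamma),\gamma\bigr)-\int H.\]
The function $H$ vanishes outside a set of measure $O((q\lambda)^d)$. The arguments of $F_{j\nu}$ in its definition form an arithmetic progression with difference $\nu/q$. So the sum has at most $1+2q\lambda/|\nu|\ll q\lambda/|\nu|$ non-zero terms, and the Cauchy--Schwarz inequality gives
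\[\|H\|_2^2\ll\frac{q\lambda}{|\nu|}\,q^d\,\|F_{j\nu}\|_2^2.\]
We now use Lemma \ref{conditioned}, substitute $n=j\nu$, and apply the Cauchy--Schwarz inequality together with \eqref{Fn}. This yields
\begin{align*}
\E\sum_{n\in\Lambda\setminus\{0\}}|E_q(n)|
&\ll\LL(q\lambda)\,q^{(d+1)/2}\sum_{j\geqslant1}j^{1/2-d}\int_{|n|\leqslant2\lambda}\left(\frac\lambda{|n|}\right)^{\!1/2}\|F_n\|_2\,\mathrm dn\\
&\ll\LL(p\lambda)\,p^{(d+1)/2}\,\lambda^{d/2}\,\|f\|_2^2.
\end{align*}
Thus \eqref{goal} follows once we know that $\LL(p\lambda)\,\lambda^{d/2}\ll p^{(d-1)/2}$. For $d\geqslant4$ this is the hypothesis $p\geqslant P(\lambda)$. For $d=3$, write $p=s\,\lambda^{3/2}\LL(\lambda)$ with $s\geqslant1$. Then $\LL(p\lambda)\ll\LL(\lambda)+\log s\leqslant s\,\LL(\lambda)$, and again the inequality holds. This proves the lemma.

\section{Proof of Theorem \ref{lower}}

We remove a random family of small caps from a ball. Random cuts have also been used by Li and Liu \cite{LiLiu} to obtain lower bounds for ordinary lattice coverings in high dimensions.

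Let $B$ be the ball of volume $k$ centred at the origin, and let $R\asymp k^{1/d}$ be its radius. Put
\[n=\lceil4d\log k\rceil\quad\text{and}\quad\alpha=\frac c{n\sqrt R},\]
where $c>0$ is a small constant depending only on $d$. Choose a maximal set of unit vectors $u_i$ whose mutual angles are at least $2\alpha$. The caps
\[C_i=\{x\in B:x\cdot u_i>R\cos\alpha\}\]
are disjoint, and each has volume
\[v\asymp R^d\alpha^{d+1}\asymp k^{(d-1)/(2d)}\,(\log k)^{-d-1}.\]
Let $K$ be obtained from $B$ by removing each cap independently with probability $1/2$. Then $K$ is a convex body, and $k/2\leqslant|K|\leqslant k$.

Choose $1$-periodic functions $\chi_1,\ldots,\chi_n\colon\R\to[-1,1]$ with mean zero, disjoint supports and Lipschitz constant $O(n)$, such that $\chi_s=1$ within distance $1/(10n)$ of some point $t_s$. For $m\in\R^d$ put
\[I_s(m)=\int_K\chi_s(m\cdot x)\,\mathrm dx.\]
By Minkowski's theorem there is a constant $c_0\geqslant2$ such that every lattice of determinant at most $3$ has a non-zero vector of length at most $c_0$. Taking a multiple, we see that such a lattice meets the shell $\mathcal S=\{m:1\leqslant|m|\leqslant c_0\}$. We claim that $K$ can be chosen so that
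\begin{equation}\label{biased}
\max_{1\leqslant s\leqslant n}|I_s(m)|\geqslant\frac v3\quad\text{for every $m\in\mathcal S$.}
\end{equation}

Fix $m\in\mathcal S$ and $s$. There is a unit vector $u$ with $Rm\cdot u\equiv t_s\pmod1$ and $Rm\cdot u\geqslant R|m|-1$. The angle $\beta$ between $u$ and $m$ is $O(R^{-1/2})$. By maximality, some $u_{i(s)}$ makes an angle less than $2\alpha$ with $u$. Every $x\in C_{i(s)}$ has length $R+O(R\alpha^2)$ and makes an angle $\beta+O(\alpha)$ with $m$. Hence
\[m\cdot x=Rm\cdot u+O(R\alpha\beta+R\alpha^2)=Rm\cdot u+O(c/n),\]
with implied constants independent of $c$. For small $c$ it follows that $\chi_s(m\cdot x)=1$ on $C_{i(s)}$, and that the other functions $\chi_{s'}(m\cdot x)$ vanish there. In particular, the caps $C_{i(1)},\ldots,C_{i(n)}$ are distinct.

Condition on the choices made for all the other caps. Then $I_s(m)$ depends only on the choice made for $C_{i(s)}$, and its two possible values differ by $v$. Therefore
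\[\Prob\Bigl(\max_s|I_s(m)|<v/2\Bigr)\leqslant2^{-n}.\]
The shell $\mathcal S$ has a $k^{-2}$-net with $O(k^{2d})$ points, and $k^{2d}\,2^{-n}\to0$. So there is a choice of $K$ for which $\max_s|I_s(m)|\geqslant v/2$ at every point of the net. Moving $m$ by at most $k^{-2}$ changes $I_s(m)$ by $O(nR/k)$, which tends to zero. This proves \eqref{biased}.

Fix such a body $K$, and suppose that a lattice $L$ gives a $k$-fold packing or a $k$-fold covering by $K$, of density $\mu$. We show that $|\mu-k|\geqslant v/6$. We may assume that $|\mu-k|\leqslant k/2$, so that $1/3\leqslant\det L\leqslant2$. Then there is a vector $m\in L^*\cap\mathcal S$. The function $\chi_s(m\cdot x)$ is $L$-periodic with mean zero, and $N(x)-k$ has constant sign almost everywhere. Hence, for every $s$,
\[|I_s(m)|=\left|\int_{\R^d/L}\bigl(N(x)-k\bigr)\,\chi_s(m\cdot x)\,\mathrm dx\right|
\leqslant\int_{\R^d/L}|N(x)-k|\,\mathrm dx=|\mu-k|\det L.\]
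Together with \eqref{biased} this gives $|\mu-k|\geqslant v/6$, and the theorem is proved.

\end{document}
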